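\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\NN}{\mathbb{N}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\ZB}{\mathcal{Z}}
\newcommand{\UB}{\mathcal{U}}
\newcommand{\Ts}{\mathcal{T}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}

\title[Highly conditional bases without symmetry]{Highly conditional almost greedy and quasi-greedy bases without symmetry}
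\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quasi-greedy basis with fundamental function $(\varphi_m)$ has conditionality constants $k_m\lesssim\log(1+\varphi_m)$. We prove that every Banach space with an almost greedy basis has, for each $0<a<1$, another one with equivalent fundamental function and $k_m\gtrsim(\log(1+\varphi_m))^a$. One can take $a=1$ if the space or its dual has trivial cotype. Every space of finite cotype with a quasi-greedy basis has one with $k_m\gtrsim(\log m)^a$, and a space of finite cotype with an unconditional basis has an almost greedy basis with $k_m\approx\log m$ exactly when it is not superreflexive. Tsirelson's original space shows that finite cotype cannot be omitted. We also remove the type hypothesis from a theorem of Albiac, Ansorena, Dilworth and Kutzarova, and replace its complemented subsymmetric subspace by a spreading model.
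\end{abstract}

\maketitle

\section{Introduction}

\noindent In this paper a \emph{basis} $\BB=(x_j)_{j=1}^\infty$ of a real or complex Banach space $\XX$ is a semi-normalized Schauder basis. We write $x_j^*$ for its coordinate functionals, $S_A=S_A[\BB]$ for the coordinate projection on a finite set $A$, and $S_m$ for the $m$-th partial sum projection. Two measures of the conditionality of $\BB$ are
\begin{align*}
k_m[\BB]&=\sup\{\|S_A\|: |A|\le m\},\\
L_m[\BB]&=\sup\{\|S_Af\|: f\in[x_1,\dots,x_m],\ \|f\|\le1,\ A\subseteq\{1,\dots,m\}\}.
\end{align*}
Clearly $1\le L_m\le k_m$. A finite set $F$ is a \emph{greedy set} of $f$ if $|x_j^*(f)|\ge|x_k^*(f)|$ for $j\in F$ and $k\notin F$. The basis is \emph{quasi-greedy} if $\|S_Ff\|\le C\|f\|$ for all such $f$ and $F$. With $\Ind_A=\sum_{j\in A}x_j$, its \emph{fundamental function} and its \emph{lower democracy function} are
\[
\varphi_m=\sup_{|A|\le m}\|\Ind_A\|,\qquad \psi_m=\inf_{m\le|A|<\infty}\|\Ind_A\|.
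\]
By \cite{DKKT}, $\BB$ is \emph{almost greedy} if and only if it is quasi-greedy and $\varphi_m\approx\psi_m$.

Quasi-greedy bases satisfy $k_m\lesssim\log m$ \cite{DKK}, and in a superreflexive space they satisfy $k_m\lesssim(\log m)^a$ for some $a<1$ \cite{AAGHR}. Albiac, Ansorena, Dilworth and Kutzarova \cite{AADK} asked whether these bounds are sharp in each space $\XX$ that has a quasi-greedy basis.

\smallskip
\noindent\textbf{Question A.} If $\XX$ is not superreflexive, does it have a quasi-greedy basis with $k_m\approx\log m$?

\noindent\textbf{Question B.} Given $0<a<1$, does $\XX$ have a quasi-greedy basis with $k_m\gtrsim(\log m)^a$?
\smallskip

Question B is printed in \cite{AADK} for non-superreflexive spaces, although the discussion there and the earlier paper \cite{AA17} concern superreflexive ones. We impose neither restriction. The space $c_0$ is a known exception to both questions, since all its quasi-greedy bases are unconditional \cite{DKK}. The main positive result is the following. Here and below, $\delta\colon[0,\infty)\to[0,\infty)$ is non-decreasing and satisfies $\delta(2t)\lesssim\delta(t)$.

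\begin{theorem}[{\cite[Theorem 4.1]{AADK}}]\label{Old}
Let $\XX$ have a basis with $L_m\gtrsim\delta(m)$ and contain a complemented copy of a subsymmetric sequence space $\SSS$. If $\SSS=\ell_1$ or $\SSS$ has nontrivial type, then $\XX$ has an almost greedy basis with $L_m\gtrsim\delta(\log m)$ whose fundamental function is equivalent to that of $\SSS$.
\end{theorem}

This theorem extends work of Garrig\'os and Wojtaszczyk \cite{GW}. Its proof uses the method of Dilworth, Kalton and Kutzarova \cite{DKK}, who obtained almost greedy bases from complemented symmetric subspaces of finite cotype. The method has since been carried to quasi-Banach spaces \cite{AABW22,AAB26}, again starting from a complemented subsymmetric subspace with a regular fundamental function. Albiac and Ansorena \cite{AA22} treated Tsirelson's space $\Ts$ and its convexifications, which have no such subspace, by means of isomorphisms particular to those spaces.

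We prove the following results.
\begin{enumerate}
\item[(i)] Theorem~\ref{Old} holds for every subsymmetric $\SSS\ne c_0$, with $\log m$ replaced by the logarithm of the fundamental function of $\SSS$. This rate is optimal. Moreover, $\SSS$ need only be a complemented spreading model of the basis (Theorem~\ref{MainOne}).
\item[(ii)] Every space with an almost greedy basis has, for each $0<a<1$, one with equivalent fundamental function and $k_m\gtrsim(\log(1+\varphi_m))^a$. The largest possible order, $\log(1+\varphi_m)$, is attained if the space or its dual has trivial cotype (Theorem~\ref{MainTwo}).
\item[(iii)] Question B has a positive answer for all spaces of finite cotype, hence for all superreflexive spaces. Question A has a positive answer for all spaces of finite cotype with an unconditional basis (Corollaries~\ref{CorA} and~\ref{CorB}).
\item[(iv)] Both questions have a negative answer for the reflexive space $\Ts^*$. In fact, no rate of growth can be guaranteed in all reflexive spaces with an unconditional basis (Theorem~\ref{Negative}).
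\end{enumerate}
We do not settle Question A for all spaces of finite cotype; see Remark~\ref{Open}. Section~\ref{Prelim} collects auxiliary results and Section~\ref{Method} contains two constructions. The results above are deduced in Section~\ref{Main}.

For standard facts we refer to \cite{AK}. Constants implicit in $\lesssim$ and $\approx$ may depend on the spaces, the bases, $a$ and $\delta$, but not on vectors, sets or indices. Estimates involving $\log m$ are meant for $m\ge2$. We write $\ell_p^n\lesssim_c\XX$ if $\XX$ contains uniformly complemented, uniformly isomorphic copies of $\ell_p^n$ for $n\in\NN$. The operator $f\mapsto x^*(f)x$ is denoted by $x^*\otimes x$. A projection $P$ is \emph{supported on} $A$ if $P=S_APS_A$. Finally, $\|f\|_1$ and $\|f\|_\infty$ are the norms of the coefficient sequence of $f$ in $\ell_1$ and $\ell_\infty$.

\section{Preliminary results}\label{Prelim}

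\noindent Every quasi-greedy basis satisfies, for finite $A$,
\begin{align}
\Big\|\sum_{j\in A}a_jx_j\Big\|&\lesssim\max_{j\in A}|a_j|\,\|\Ind_A\|,\label{Q1}\\
\min_{j\in A}|x_j^*(f)|\,\|\Ind_A\|&\lesssim\|f\|\label{Q2}
\end{align}
(see \cite{DKKT}, and \cite{AABW21} for complex scalars). Consequently, for $t>0$ and $K\ge1$,
\begin{equation}\label{Q3}
\|S_Af\|\lesssim K\|f\|\quad\text{if } t\le|x_j^*(f)|\le Kt\text{ for all }j\in A.
\end{equation}

\begin{lemma}[cf.\ {\cite[Lemma 8.2]{DKK}}]\label{Upper}
Every quasi-greedy basis satisfies $k_m\lesssim\log(1+\varphi_m)$.
\end{lemma}

\begin{proof}
Let $\|f\|=1$ and $|A|\le m$. By \eqref{Q1}, the coefficients of modulus at most $1/\varphi_m$ contribute $O(1)$ to $\|S_Af\|$. The others fall into $O(\log(1+\varphi_m))$ dyadic layers, to each of which \eqref{Q3} applies.
\end{proof}

In a \emph{subsymmetric sequence space} $\SSS$ the unit vectors form a normalized basis, and the norm is invariant under changes of signs and under spreading the coordinates. If $(\Lambda_m)$ is its fundamental function, then $(\Lambda_m)$ and $(m/\Lambda_m)$ are non-decreasing, and $(\Lambda_m)$ is bounded only when $\SSS=c_0$. Averaging projections over successive finite sets have norm at most $2$, and
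\begin{equation}\label{Sub}
\sum_{j\in A}|a_j|\le\frac{2|A|}{\Lambda_{|A|}}\|(a_j)\|_\SSS
\end{equation}
(see \cite[Propositions 3.a.4 and 3.a.6]{LT1}).

Call $(p,a)$ a \emph{standard pair} if either $p\in\{1,\infty\}$ and $a=1$, or $p=2$ and $0<a<1$. For a standard pair the spaces $\ell_p^d$ have uniformly semi-normalized bases $\UB_d$, with uniformly bounded basis constants, such that
\begin{equation}\label{Ud}
L_m[\UB_d]\gtrsim m^a,\qquad m\le d.
\end{equation}
They are the initial segments of the difference basis of $\ell_1$, of the summing basis of $c_0$, and of the basis of $\ell_2$ from \cite[Proposition 3.10]{GW}; see \cite[Section 4]{AADK}.

\begin{lemma}\label{Local}
Let $\XX$ have a basis and suppose that $\ell_p^n\lesssim_c\XX$. There is $C$ such that, for all $d$ and $n$, some projection of norm at most $C$, supported on a finite subset of $(n,\infty)$, has range $C$-isomorphic to $\ell_p^d$.
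\end{lemma}

\begin{proof}
Start with a complemented copy of $\ell_p^{d(n+1)}$ and divide its coordinates into $d$ groups of size $n+1$. Each group supports a unit vector annihilated by $S_n$. Disjoint unit vectors of $\ell_p$ span a $1$-complemented isometric copy of $\ell_p^d$. So there are uniformly bounded maps $J\colon\ell_p^d\to\XX$ and $R\colon\XX\to\ell_p^d$ with $RJ=\Id$ and $S_nJ=0$. For a long enough interval $I=(n,n']$ we have $\|RS_IJ-\Id\|\le1/2$. Take the projection $S_IJ(RS_IJ)^{-1}RS_I$.
\end{proof}

\begin{proposition}\label{Schauder}
Let $(b_i)$ be a basis of $\XX$, let $\MM\subseteq\NN$ be infinite, and let $(p,a)$ be a standard pair with $\ell_p^n\lesssim_c\XX$. Then $\XX$ has a basis with $L_m\gtrsim m^a$ that contains infinitely many of the vectors $b_i$, $i\in\MM$, in their original order and with their original coordinate functionals.
\end{proposition}

\begin{proof}
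By Lemma~\ref{Local} we can choose recursively $0=n_0<n_1<\cdots$, with $n_k\in\MM$ and $n_k\ge2n_{k-1}$ for $k\ge1$, and uniformly bounded projections $P_k$ supported on the open interval $(n_{k-1},n_k)$, whose ranges $G_k$ are uniformly isomorphic to $\ell_p^{n_{k-1}}$. Here $P_1=0$. Put $I_k=(n_{k-1},n_k]$. The projections $R_k=S_{I_k}-P_k+P_{k+1}$ annihilate one another, and $\sum_{k\le l}R_k=S_{n_l}+P_{l+1}$. Hence their ranges form a Schauder decomposition of $\XX$.

Pick uniform isomorphisms $U_k$ from $G_k\oplus\ell_p^{|I_k|}$ onto $G_{k+1}$. The maps
\[
(f,c)\mapsto f-P_kf+U_k(P_kf,c)
\]
are uniform isomorphisms from $[b_i:i\in I_k]\oplus\ell_p^{|I_k|}$ onto $R_k(\XX)$. Apply them to the bases obtained by alternating $(b_i)_{i\in I_k}$ with $\UB_{|I_k|}$, and concatenate the results. This gives a basis of $\XX$. Its first $m$ vectors include the images of the first $\lfloor m/8\rfloor$ vectors of some $\UB_{|I_k|}$, so $L_m\gtrsim m^a$. The vector $b_{n_k}$ belongs to the new basis. Its functional is still $b_{n_k}^*$, because $b_{n_k}^*$ vanishes on every $G_l$.
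\end{proof}

In the next lemma $(x_j)$ is a basis of $\XX$ and $\VV=\XX\oplus\YY$, where $\YY$ is zero or has a basis. We write $\VV_0$ for the linear span of the two bases and $\pi$ for the projection onto $\XX$. The maps $x_j^*$ and $S_A$ are extended by zero on $\YY$.

\begin{lemma}\label{Exchange}
Let $(P_\nu)$ be projections supported on successive finite sets $A_\nu$. Let $(Q_\nu)$ be projections on $\VV$, with ranges in $\VV_0$, that annihilate one another. Let $U_\nu$ be an isomorphism from $P_\nu(\VV)$ onto $Q_\nu(\VV)$, and put $\Delta_n=\sum_{\nu\le n}(Q_\nu-P_\nu)$. Suppose that the operators $P_\nu,Q_\nu,U_\nu,U_\nu^{-1},\Delta_n$ are uniformly bounded, and that for each $f\in\VV_0$ we have $\Delta_nf=f-\pi f$ for large $n$. Then
\[
T=\Id+\sum_\nu(U_\nu-\Id)P_\nu
\]
is a bijection from the linear span of $(x_j)$ onto $\VV_0$, with inverse $\pi+\sum_\nu(U_\nu^{-1}Q_\nu-P_\nu)$, and $(Tx_j)$ is a basis of $\VV$.
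\end{lemma}

\begin{proof}
Given $f\in\VV_0$, put $h_\nu=U_\nu^{-1}Q_\nu f-P_\nu f$ and $g=\pi f+\sum h_\nu$. The sum is finite and $P_\nu g=U_\nu^{-1}Q_\nu f$. Thus $Tg=\pi f+\sum(Q_\nu-P_\nu)f=f$.

For any finitely supported $g\in\XX$, the vector $g_0=g-\sum P_\nu g$ is annihilated by every $P_\nu$. Hence $\sum Q_\nu g_0=0$, and so every $Q_\nu g_0=0$. It follows that $Q_\nu Tg=U_\nu P_\nu g$. If $Tg=0$, then all $P_\nu g$ vanish and $g=Tg=0$.

The vectors $Tx_j$ and the functionals $x_j^*T^{-1}$ are uniformly bounded. Finally,
\[
TS_mT^{-1}f=S_mf+\sum_\nu\big(S_mh_\nu+(U_\nu-\Id)P_\nu S_m(f+h_\nu)\big).
\]
The $\nu$-th term is $(Q_\nu-P_\nu)f$ if $\max A_\nu\le m$, and it is zero if $\min A_\nu>m$. At most one term remains, and its norm is $O(\|f\|)$.
\end{proof}

\section{The Dilworth-Kalton-Kutzarova method without symmetry}\label{Method}

\noindent The method of \cite{DKK} exchanges averages of basis vectors over long blocks for the vectors of a prescribed basis. The displaced averages are absorbed through the isomorphism $\SSS\oplus\SSS\approx\SSS$. We shall instead pass them on to other blocks, which requires only finite-dimensional information.

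\subsection{Almost greedy bases from spreading models}

\begin{definition}\label{CSM}
A subsymmetric sequence space $\SSS$ is a \emph{complemented spreading model} of a basis $(b_i)$ if there are an infinite set $\MM\subseteq\NN$ and a constant $C$ with the following property. For each $m$, whenever $A\subseteq\MM$, $|A|\le m$ and $\min A$ is large enough, $\|S_A\|\le C$ and $(b_i)_{i\in A}$ is $C$-equivalent to the first $|A|$ unit vectors of $\SSS$.
\end{definition}

\begin{theorem}\label{First}
Let $\SSS\ne c_0$, with fundamental function $(\Lambda_m)$, be a complemented spreading model of a basis $\BB=(b_i)$ of $\XX$. If $L_m[\BB]\gtrsim\delta(m)$, then $\XX$ has an almost greedy basis $\ZB$ with fundamental function equivalent to $(\Lambda_m)$ and $L_m[\ZB]\gtrsim\delta(\log(1+\Lambda_m))$.
\end{theorem}

\begin{proof}
\emph{Step 1: the construction.} Let $N_n$ be the least integer such that $\lambda_n:=\Lambda_{N_n}\ge2^n$. Then $\lambda_n\le2^n+1$, so $N_{n+1}/N_n\ge\lambda_{n+1}/\lambda_n\ge4/3$. Put $M_n=N_1+\dots+N_n$ and $\sigma_n=(M_{n-1},M_n]$, where $M_0=0$. We have
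\begin{equation}\label{Sizes}
M_n\le4N_n,\qquad\text{and}\qquad\Lambda_m\approx\lambda_n\approx2^n\quad\text{for }m\in\sigma_n.
\end{equation}

Choose $i_1<i_2<\cdots$ in $\MM$, with $i_j\ge2j$, so that Definition~\ref{CSM} applies to all subsets of $\MM\cap[i_{j+1},\infty)$ with at most $M_{2i_j}$ elements. If $\BB$ is conditional, require also that $L_{i_j}[\BB]\ge j^2$. Put $x_j=b_{i_j}$ and let $(y_n)$ be the remaining vectors of $\BB$, in order. Write $R_A=\sum_{j\in A}x_j^*\otimes x_j$.

Call $A$ \emph{admissible} if $|A|\le M_{2i_j}$, where $j=\min A$. Treating the first element of $A$ separately, we see that for admissible $A$ the maps $R_A$ are uniformly bounded and $(x_j)_{j\in A}$ is uniformly equivalent to unit vectors of $\SSS$. By \eqref{Sub},
\begin{equation}\label{Adm}
\Big\|\sum_{j\in A}a_jx_j\Big\|\lesssim\Lambda_{|A|}\max_j|a_j|,\qquad
\sum_{j\in A}|x_j^*(f)|\lesssim\frac{|A|}{\Lambda_{|A|}}\|f\|.
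\end{equation}
Sets with $|A|\le\min A$ are admissible. So are the subsets of $\sigma_{n+1}\cup\dots\cup\sigma_{2n+1}$, for $n\ge0$. Hence the vectors and functionals
\[
v_n=\frac1{\lambda_n}\sum_{j\in\sigma_n}x_j,\qquad v_n^*=\frac{\lambda_n}{N_n}\sum_{j\in\sigma_n}x_j^*,
\]
and the averaging projections $\sum_{n<k\le2n}v_k^*\otimes v_k$, are uniformly bounded.

Let $(w_{2n-1},w_{2n-1}^*)=(y_n,y_n^*)$ and $(w_{2n},w_{2n}^*)=(v_n,v_n^*)$. For $j\in\sigma_n$ define
\[
z_j=x_j+\frac{\lambda_n}{N_n}(w_n-v_n),\qquad z_j^*=x_j^*+\frac1{\lambda_n}(w_n^*-v_n^*).
\]
Every $w_k^*$ annihilates $x_j-\lambda_nv_n/N_n$, and $x_j^*-v_n^*/\lambda_n$ annihilates every $w_k$. It follows that $(z_j,z_j^*)$ is biorthogonal. Since $\sum_{j\in\sigma_n}z_j=\lambda_nw_n$, the span of $\ZB=(z_j)$ contains all the vectors $y_n$, $v_n$ and $x_j$.

\emph{Step 2: coordinate projections.} For $B\subseteq\sigma_n$ we have
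\[
S_B[\ZB]f-R_Bf=\frac{(w_n^*-v_n^*)(f)}{\lambda_n}\sum_{j\in B}x_j+\frac{\lambda_n}{N_n}\Big(\sum_{j\in B}z_j^*(f)\Big)(w_n-v_n).
\]
For $B=\sigma_n$ this equals $w_n^*(f)w_n-v_n^*(f)v_n$. In general, \eqref{Adm} and the inequality $|B|/N_n\le\Lambda_{|B|}/\lambda_n$ give
\begin{equation}\label{Block}
\|S_B[\ZB]f-R_Bf\|\lesssim\frac{\Lambda_{|B|}}{\lambda_n}\|f\|+\frac{\lambda_n}{N_n}\sum_{j\in B}|x_j^*(f)|\lesssim\|f\|.
\end{equation}

Fix $n$ and write $y_n=b_{n+l}$. Then $l<n<i_{l+1}$, so $(l,M_{2n}]$ is admissible, and
\begin{equation}\label{Partial}
S_{M_{2n}}[\ZB]=S_{n+l}[\BB]+R_{(l,M_{2n}]}-\sum_{n<k\le2n}v_k^*\otimes v_k.
\end{equation}
These operators are uniformly bounded. Together with \eqref{Block}, this proves that $\ZB$ is a basis.

Suppose that $|A|\le m<\min A$ and $m\in\sigma_r$. Summing \eqref{Block} over $n\ge r$, and using \eqref{Sizes} and \eqref{Adm}, we obtain
\begin{equation}\label{Schreier}
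\|S_A[\ZB]f\|\lesssim\|R_Af\|+\sum_{n\ge r}\frac{\Lambda_m}{\lambda_n}\|f\|+\frac{\lambda_r}{N_r}\sum_{j\in A}|x_j^*(f)|\lesssim\|f\|.
\end{equation}

\emph{Step 3: almost greediness.} Let $|A|=m\in\sigma_r$ and $|a_j|\le1$. The set $A\cap(M_r,\infty)$ is admissible. Estimating the first $r$ blocks one at a time, we get
\begin{equation}\label{Dem1}
\Big\|\sum_{j\in A}a_jz_j\Big\|\lesssim\sum_{n\le r}\lambda_n+\Lambda_m+m\frac{\lambda_r}{N_r}\lesssim\Lambda_m.
\end{equation}
The set $A'$ of the last $\lceil m/2\rceil$ elements of $A$ is admissible, and it meets only blocks with $\lambda_n\gtrsim\Lambda_m$. By \eqref{Adm} and the definition of $z_j^*$,
\begin{equation}\label{Dem2}
\min_{j\in A}|z_j^*(f)|\le\frac1{|A'|}\sum_{j\in A'}|z_j^*(f)|\lesssim\frac{\|f\|}{\Lambda_m}.
\end{equation}
In particular $\|\sum_{j\in A}z_j\|\approx\Lambda_{|A|}$. We conclude as in \cite{DKK,AADK}. If $F$ is a greedy set of $f$ for $\ZB$ and $|F|=m$, then
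\[
S_F[\ZB]f=S_m[\ZB]f-S_{[1,m]\setminus F}[\ZB]f+S_{F\setminus[1,m]}[\ZB]f.
\]
The second term is $O(\|f\|)$ by \eqref{Dem1} and \eqref{Dem2}, and so is the third by \eqref{Schreier}.

\emph{Step 4: conditionality.} We claim that $L_{M_{2n}}[\ZB]\gtrsim L_n[\BB]$. We may assume that $\BB$ is conditional. Let $f\in[b_1,\dots,b_n]$ and $A\subseteq[1,n]$. By \eqref{Partial}, $S_{M_{2n}}[\ZB]f=f$. The number $s$ of vectors $x_j$ among $b_1,\dots,b_n$ satisfies $s^2\le L_n[\BB]$. Let $F$ be the union of the blocks $\sigma_{2k-1}$ for which $y_k\in\{b_i:i\in A\}$. The operators $S_F[\ZB]$ and $S_A[\BB]$ agree on every $y_k$, and both map each $x_j$ to a vector of norm $O(1)$. Therefore $\|S_F[\ZB]f-S_A[\BB]f\|\lesssim s\|f\|$, and
\[
L_{M_{2n}}[\ZB]\ge\max\big\{1,\ L_n[\BB]-CL_n[\BB]^{1/2}\big\}\gtrsim L_n[\BB].
\]
Since $\log(1+\Lambda_m)\approx n$ for $m\in\sigma_n$, the theorem follows.
\end{proof}

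\subsection{Flat complemented subspaces}

For the rest of this section $\BB=(x_j)$ is an arbitrary quasi-greedy basis of $\XX$. We look for substitutes for a complemented spreading model.

\begin{definition}
Let $\Lambda_1=1$, and let $(\Lambda_m)$ and $(m/\Lambda_m)$ be non-decreasing and unbounded. An infinite set $\MM\subseteq\NN$ is \emph{$\Lambda$-bidemocratic} if, for all finite $A\subseteq\MM$ and all $f\in\XX$,
\begin{equation}\label{Bid}
\|\Ind_A\|\lesssim\Lambda_{|A|},\qquad\sum_{j\in A}|x_j^*(f)|\lesssim\frac{|A|}{\Lambda_{|A|}}\|f\|.
\end{equation}
\end{definition}

These estimates imply that $\|\Ind_A\|\approx\Lambda_{|A|}$ for $A\subseteq\MM$, so $\psi_m\lesssim\Lambda_m\lesssim\varphi_m$.

\begin{lemma}\label{Subseq}
If $(\psi_m)$ is unbounded, then either $\ell_1$ is a complemented spreading model of $\BB$, or there is a $\Lambda$-bidemocratic set for some $\Lambda$.
\end{lemma}

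\begin{proof}
By the Brunel--Sucheston theorem, some subsequence $(x_j^*)_{j\in\MM_0}$ generates a spreading-invariant norm $\rho$ on $c_{00}$. By \eqref{Q2}, the $\rho$-norm of a sum of $m$ unit vectors is $O(\sum_{k\le m}1/\psi_k)=o(m)$. Averaging one coordinate over $m$ positions and letting $m\to\infty$, we see that deleting a coordinate does not increase $\rho$. So $\rho$ is equivalent to the norm of a subsymmetric sequence space. Let $(\mu_m)$ be the fundamental function of that space and put $\Lambda_m=m/\mu_m$.

Let $A\subseteq\MM_0$, with $|A|=m$ and $\min A$ large enough in terms of $m$. The second estimate in \eqref{Bid} is then clear. By \eqref{Sub}, $|\sum_{j\in A}a_j|\lesssim\Lambda_m\|\sum_{j\in A}a_jx_j^*\|$. Helly's lemma gives $f\in\XX$ with $\|f\|\lesssim\Lambda_m$ and $x_j^*(f)=1$ for $j\in A$. Now \eqref{Q2} yields the first estimate in \eqref{Bid}. In particular $(\Lambda_m)$ is unbounded.

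If $(\mu_m)$ is bounded, then $\sum_{j\in A}|x_j^*(f)|\lesssim\|f\|$ for these sets, which gives the first alternative. Otherwise, choose $m_1<m_2<\cdots$ with $\min\{\Lambda_{m_l},\mu_{m_l}\}\ge l$. Choose $j_1<j_2<\cdots$ in $\MM_0$ so that \eqref{Bid} holds for the subsets of $\MM_0\cap[j_l,\infty)$ with at most $m_l$ elements. Let $A\subseteq\MM:=\{j_1,j_2,\dots\}$ and let $l$ be the least index with $|A|\le m_l$. At most $l-1\le\min\{\Lambda_{|A|},\mu_{|A|}\}$ elements of $A$ precede $j_l$. Hence \eqref{Bid} holds for $A$.
\end{proof}

\begin{definition}
A set $\MM$ \emph{carries flat copies of $\ell_p^d$} if there is $C$ with the following property. For all $d,n\in\NN$ and $\varepsilon>0$ there is a projection $P$ of norm at most $C$, supported on a finite subset of $\MM\cap(n,\infty)$, whose range is $C$-isomorphic to $\ell_p^d$ and which satisfies
\[
\|Pf\|_\infty\le\varepsilon\|f\|,\qquad\|Pf\|\le\varepsilon\|f\|_1,\qquad f\in\XX.
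\]
\end{definition}

A sequence $(\Lambda_m)$ has the \emph{lower regularity property} (LRP) if $2\Lambda_m\le\Lambda_{bm}$ for some $b\in\NN$ and all $m$. It has the \emph{upper regularity property} (URP) if $(m/\Lambda_m)$ has the LRP. Parts (a)--(c) of the next lemma adapt a trichotomy of Tzafriri \cite{Tz}.

\begin{lemma}\label{Flat}
A $\Lambda$-bidemocratic set $\MM$ carries flat copies of $\ell_p^d$ in each of the following cases:
\begin{enumerate}
\item[(a)] $p=\infty$ and $\Lambda$ fails the LRP;
\item[(b)] $p=1$ and $\Lambda$ fails the URP;
\item[(c)] $p=2$ and $\Lambda$ has both properties;
\item[(d)] $p\in\{1,\infty\}$, $\ell_p^n\lesssim_c\XX$ and $\MM=\NN$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\mu_m=m/\Lambda_m$. Since $\Lambda$ and $\mu$ are unbounded, there are arbitrarily large $N$ with $\Lambda_{dN}\le2\Lambda_N$ in case (a), and with $\mu_{dN}\le2\mu_N$ in case (b). Take disjoint sets $A_1,\dots,A_d\subseteq\MM\cap(n,\infty)$ of size $N$. Put $v_s=\Ind_{A_s}/\Lambda_N$ and $v_s^*=\sum_{j\in A_s}x_j^*/\mu_N$. This is a bounded biorthogonal system. In case (a) we have $\|\sum a_sv_s\|\lesssim\max|a_s|$, and in case (b) we have $\sum|v_s^*(f)|\lesssim\|f\|$. So $P=\sum v_s^*\otimes v_s$ is as required when $N$ is large.

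In case (c) there is $0<\alpha\le1/2$ with $(N/k)^\alpha\lesssim\Lambda_N/\Lambda_k\lesssim(N/k)^{1-\alpha}$ for $k\le N$. Take $A\subseteq\MM\cap(n,\infty)$ whose size $N$ is a multiple of $2^d$. Let $(\omega_j)_{j\in A}$ take each value in $\{-1,1\}^d$ equally often. For $c\in\ell_2^d$ and $f\in\XX$ define
\[
Jc=\frac1{\Lambda_N}\sum_{j\in A}\langle c,\omega_j\rangle x_j,\qquad Rf=\frac1{\mu_N}\sum_{j\in A}x_j^*(f)\,\omega_j.
\]
Then $RJ=\Id$. Let $c$ and $f$ have norm one. By Khintchine's inequality with exponent $2/\alpha$, the $k$-th largest of the numbers $|\langle c,\omega_j\rangle|$ is $O((N/k)^{\alpha/2})$. By \eqref{Bid}, the $k$-th largest of the numbers $|x_j^*(f)|$, $j\in A$, is $O(1/\Lambda_k)$. Hence
\[
\|Jc\|\lesssim\sum_{2^l\le N}\Big(\frac N{2^l}\Big)^{\alpha/2}\frac{\Lambda_{2^l}}{\Lambda_N}\lesssim1,\qquad
|\langle c,Rf\rangle|\lesssim\frac1N\sum_{k=1}^N\Big(\frac Nk\Big)^{1-\alpha/2}\lesssim1.
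\]
The projection $P=JR$ satisfies $\|Pf\|_\infty\lesssim\sqrt d\,\|f\|/\Lambda_N$ and $\|Pf\|\lesssim\sqrt d\,\|f\|_1/\mu_N$. Take $N$ large.

In case (d), Lemma~\ref{Local} provides arbitrarily long biorthogonal families $(\xi_s)$ and $(\eta_s)$, finitely supported beyond $n$, with
\begin{equation}\label{XiEta}
\|\xi_s\|\le C,\qquad\Big\|\sum\theta_s\eta_s\Big\|\le C\max|\theta_s|.
\end{equation}
Here $\xi_s\in\XX$ and $\eta_s\in\XX^*$ if $p=1$, and the roles are reversed if $p=\infty$. Conversely, such a system of length $d$ defines a uniformly bounded projection onto a copy of $\ell_p^d$. Regard vectors and functionals as sequences of coefficients. It suffices to find, for each $\varepsilon>0$, such a system of length $d$ whose entries have modulus at most $2\varepsilon$.

By \eqref{Bid} and \eqref{Q1} there is $K=K(\varepsilon)$ such that an element of $\XX$ or $\XX^*$ of norm at most $C$ has at most $K$ entries of modulus greater than $\varepsilon$. Divide a system of length $NL$ into groups $I_1,\dots,I_L$ of size $N$. For signs $\theta_s=\pm1$, the families
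\[
\xi_l'=\frac1N\sum_{s\in I_l}\theta_s\xi_s,\qquad\eta_l'=\sum_{s\in I_l}\theta_s\eta_s
\]
are biorthogonal and satisfy \eqref{XiEta}. The entries of $\xi_s$ of modulus greater than $\varepsilon$ have $\ell_2$-norm $O(\sqrt K)$. By the parallelogram law we can choose the signs so that $\|\xi_l'\|_\infty\le\varepsilon+O(\sqrt{K/N})$, which is at most $2\varepsilon$ for large $N$.

If $|\eta_l'(j)|>\varepsilon$ for some $l$, then $|\sum_l\pm\eta_l'(j)|>\varepsilon$ for at least half of the choices of signs. So there are at most $2K$ such indices $j$. Since $\sum_l|\eta_l'(j)|\lesssim1$, each of them arises from $O(1/\varepsilon)$ values of $l$. Thus $\|\eta_l'\|_\infty\le\varepsilon$ for all but $O(K/\varepsilon)$ values of $l$. Take $L$ large.
\end{proof}

\subsection{Perturbing a quasi-greedy basis}

The flat copies just obtained may need enormous supports. To get a rate for $k_m$, however, the conditional vectors must be placed on blocks of controlled size. We join the two scales by chains of blocks whose sizes double. The shift along these chains need not be bounded on $\XX$. It is bounded on $\ell_1$ and $\ell_\infty$, and for that reason it nearly commutes with thresholding. This principle is familiar from the commutator estimates of real interpolation \cite{JRW}.

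\begin{theorem}\label{Second}
Let $\MM$ be a $\Lambda$-bidemocratic set that carries flat copies of $\ell_p^d$. Assume one of the following:
\begin{enumerate}
\item[(I)] $\YY=\{0\}$ and $\delta(t)=t^a$, where $(p,a)$ is a standard pair;
\item[(II)] $\YY$ has a basis $(y_i)$ with $L_m\gtrsim\delta(m)$.
\end{enumerate}
Then $\VV=\XX\oplus\YY$ has a quasi-greedy basis $\ZB=(z_j)$ such that $\|\sum_{j\in A}z_j\|\approx\|\Ind_A\|$ for all finite $A$, and $k_m[\ZB]\gtrsim\delta(\log(1+\Lambda_m))$.
\end{theorem}

\begin{proof}
We use two consequences of \eqref{Bid}. First, by \eqref{Q1} and convexity, a vector $c$ finitely supported on $\MM$ satisfies
\begin{equation}\label{B1}
\|c\|\lesssim\Lambda_m\max\{\|c\|_\infty,\|c\|_1/m\},\qquad m\in\NN.
\end{equation}
Second, let $f\in\VV_0$ and let $A\subseteq\MM$ index $m$ largest coefficients of $f$ in $\MM$. The vectors $b=S_Af$ and $s=S_{\MM\setminus A}f$, which we call an \emph{$m$-splitting} of $f$, satisfy
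\begin{equation}\label{B2}
\|b\|_1\lesssim\frac m{\Lambda_m}\|f\|,\qquad\|s\|_\infty\lesssim\frac{\|f\|}{\Lambda_m}.
\end{equation}

\emph{Step 1: the construction.} Let $n_i$ be the least integer with $\Lambda_{2^{n_i}}\ge2^i$. Then $\Lambda_{2^{n_i}}<2^{i+1}$, so $(n_i)$ is strictly increasing and $n_i\ge i$. For $i=1,2,\dots$ we choose an integer $\tau_i\ge n_i$ and successive finite subsets
\[
A_{i,n_i},\ A_{i,n_i+1},\ \dots,\ A_{i,\tau_i},\ B_i
\]
of $\MM$, lying beyond all the sets chosen earlier, with $|A_{i,n}|=2^n$. We take $m_i:=2^{\tau_i}$ so large that, for $i\ge2$,
\begin{equation}\label{Scale1}
m_i\ge|B_1|+\dots+|B_{i-1}|,\qquad\Lambda_{m_i}\ge2\Lambda_{m_{i-1}}.
\end{equation}
Then we choose $B_i$ and a uniformly bounded projection $P_i$ supported on it, with range uniformly isomorphic to $\ell_p^{d_i}$, such that
\begin{equation}\label{Scale2}
\|P_if\|_\infty\le\frac{\|f\|}{m_i},\qquad\|P_if\|\le\frac{\|f\|_1}{2^im_i}.
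\end{equation}

The dimensions $d_i$, and a bounded biorthogonal system $(u_i,u_i^*)$, are as follows. In case (II), $d_i=i$ and $(u_i,u_i^*)=(y_i,y_i^*)$. In case (I) we divide $\NN$, as the recursion proceeds, into \emph{stages} $(i_{k-1},i_k]$, where
\[
i_0=0,\qquad i_1=1,\qquad i_{k+1}=\max\{2i_k,\tau_{i_k}\}.
\]
For $i$ in the $k$-th stage we put $d_i=i-i_{k-1}$. The vectors $u_i$ of this stage form the basis of the range of $P_{i_k}$ that corresponds to $\UB_{d_{i_k}}$. The functionals $u_i^*$ are their coordinate functionals composed with $P_{i_k}$.

Define
\[
v_{i,n}=\frac{\Ind_{A_{i,n}}}{\Lambda_{2^n}},\qquad v_{i,n}^*=\frac{\Lambda_{2^n}}{2^n}\sum_{j\in A_{i,n}}x_j^*,\qquad E_{i,n}=v_{i,n}^*\otimes v_{i,n},
\]
and abbreviate $E_i=E_{i,\tau_i}$. Put $Q_i=E_i+P_{i-1}$ if $d_i>1$, and $Q_i=E_i$ if $d_i=1$. The range of $Q_i$ is uniformly isomorphic to $\ell_p^{d_i}$. So there are uniform isomorphisms $U_i$ from the range of $P_i$ onto it. We apply Lemma~\ref{Exchange} with the following data, where $n_i\le n<\tau_i$.
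\[
\begin{array}{c|c|c|c}
A_\nu&P_\nu&Q_\nu&U_\nu\\ \hline
A_{i,n_i}&E_{i,n_i}&u_i^*\otimes u_i&v_{i,n_i}\mapsto u_i\\
A_{i,n+1}&E_{i,n+1}&E_{i,n}&v_{i,n+1}\mapsto v_{i,n}\\
B_i&P_i&Q_i&U_i
\end{array}
\]
The projections in the third column annihilate one another. The sum of the differences $Q_\nu-P_\nu$ up to the set $B_l$ is
\[
D_l:=\sum_{i\le l}(u_i^*\otimes u_i+Q_i-E_i-P_i)=\sum_{l-d_l<i\le l}u_i^*\otimes u_i-P_l.
\]
The sum up to the set $A_{l+1,n}$ is $D_l+u_{l+1}^*\otimes u_{l+1}-E_{l+1,n}$. These operators are uniformly bounded, and on each $f\in\VV_0$ they eventually take the value $f-\pi f$. Hence $z_j=Tx_j$ defines a basis $\ZB$ of $\VV$.

To write down $T$, put $E=\sum_{i,n}E_{i,n}$ and
\begin{align*}
W&=\Id-E+\sum_i\sum_{n_i\le n<\tau_i}v_{i,n}^*\otimes v_{i,n+1},\\
W'&=\Id-E+\sum_i\sum_{n_i\le n<\tau_i}v_{i,n+1}^*\otimes v_{i,n}.
\end{align*}
Both maps have norm at most $4$ for $\|\cdot\|_1$ and for $\|\cdot\|_\infty$, and $W'W=\Id-\sum_iE_i$. With $h_i=U_i^{-1}Q_if-P_if$, Lemma~\ref{Exchange} gives
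\begin{align}
Tc&=W'c+\sum_iv_{i,n_i}^*(c)u_i+\sum_i(U_i-\Id)P_ic,\label{T}\\
T^{-1}f&=W\pi f+\sum_iu_i^*(f)v_{i,n_i}+\sum_ih_i.\label{Tinv}
\end{align}
For $j\notin\MM$ we have $z_j=x_j$ and $z_j^*=x_j^*$.

Given $m\in\NN$, let $q$ be the number of indices $i$ with $2^{n_i}\le m$, and let $r\le q$ be the number of those with $m_i\le m$. Terms with a nonpositive index are understood to be zero. By \eqref{Scale1},
\begin{equation}\label{Geo}
\sum_{i<r}\big(\Lambda_{m_i}+\Lambda_{|B_i|}\big)\lesssim\Lambda_m.
\end{equation}

\emph{Step 2: an upper estimate.} We claim that, for $c$ finitely supported on $\MM$,
\begin{equation}\label{UpperT}
\|Tc\|\lesssim\Lambda_m\max\{\|c\|_\infty,\|c\|_1/m\}.
\end{equation}
Assume that the maximum is $1$. Then $\|W'c\|\lesssim\Lambda_m$ by \eqref{B1}. Next,
\[
\sum_i|v_{i,n_i}^*(c)|\le\sum_{i\le q}2^{i+1}+\frac{\Lambda_m}m\|c\|_1\lesssim\Lambda_m.
\]
Finally, \eqref{B1}, \eqref{Scale2} and \eqref{Geo} give
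\[
\sum_i\|P_ic\|\lesssim\sum_{i<r}\Lambda_{|B_i|}+\|c\|+\sum_{i>r}2^{-i}\lesssim\Lambda_m.
\]
The claim follows from \eqref{T}.

\emph{Step 3: transferring splittings.} Let $f\in\VV_0$ with $\|f\|=1$, let $g=T^{-1}f$, and let $(b,s)$ be an $m$-splitting of $f$. We claim that there are a decomposition $S_\MM g=b'+s'$ into vectors supported on $\MM$ and a set $H$ with $|H|\le3m$ such that
\begin{equation}\label{Split}
\|S_{\MM\setminus H}b'\|_1\lesssim\frac m{\Lambda_m},\qquad\|s'\|_\infty\lesssim\frac1{\Lambda_m},\qquad\|Tb'-b\|\lesssim1.
\end{equation}
Note that $h_i=P_ih_i$ and $\|h_i\|\lesssim1$. Let $(b_r,s_r)$ be an $m$-splitting of $h_r$, and set
\begin{align*}
b'&=Wb+\sum_{i\le q}u_i^*(f)v_{i,n_i}+\sum_{i<r}h_i+b_r,\\
s'&=Ws+\sum_{i>q}u_i^*(f)v_{i,n_i}+\sum_{i>r}h_i+s_r,\\
H&=\bigcup_{i\le q}A_{i,n_i}\cup\bigcup_{i<r}B_i.
\end{align*}
Then $b'+s'=S_\MM g$ by \eqref{Tinv}, and $|H|\le3m$ by \eqref{Scale1}. The first two estimates in \eqref{Split} follow from \eqref{B2} and \eqref{Scale2}.

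For the third, put $K_i=(U_i-\Id)P_i-E_i$. By \eqref{T}, $TWb=b+\sum_iK_ib$. Also $Th_i=Q_if-U_iP_if$ and $K_ib=K_if-K_is$. Therefore
\begin{equation}\label{Error}
Tb'-b=D_{r-1}f+\sum_{r\le i\le q}u_i^*(f)u_i-\sum_{i<r}K_is+\sum_{i>r}K_ib+K_rb+Tb_r.
\end{equation}
We bound the six terms in turn. The first has already been dealt with. The second is clearly bounded in case (II). In case (I), suppose that $r+1$ lies in the $k$-th stage. Since $m<m_{r+1}$, we have $q<\tau_{r+1}\le\tau_{i_k}\le i_{k+1}$. Thus $[r,q]$ meets at most three stages, and the second term is bounded again. For the third and fourth terms, \eqref{B2}, \eqref{Scale2} and \eqref{Geo} yield
\begin{align*}
\sum_{i<r}\|K_is\|&\lesssim\|s\|_\infty\sum_{i<r}\big(\Lambda_{|B_i|}+\Lambda_{m_i}\big)\lesssim1,\\
\sum_{i>r}\|K_ib\|&\lesssim\sum_{i>r}\frac{\|b\|_1}{2^im_i}+\frac{\Lambda_m}m\|b\|_1\lesssim1.
\end{align*}
The vector $b$ agrees on $\MM$ with a greedy projection of $\pi f$, so $\|K_rb\|\lesssim1$. Lastly, $b_r$ is a greedy projection of $h_r$ and is supported on $B_r$. Hence $\|Tb_r\|\lesssim\|b_r\|\lesssim1$. This proves \eqref{Split}.

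\emph{Step 4: quasi-greediness.} A greedy set of a vector is a greedy set of all its sufficiently long partial sums. So it suffices to consider $f$ and $g$ as in Step 3. Let $F\ne\emptyset$ be a greedy set of $f$ for $\ZB$ and put $t=\min_{j\in F}|x_j^*(g)|$. We may assume that $t>0$, since otherwise $S_F[\ZB]f=f$.

By \eqref{Split} there is $C$ such that, for every $m$, at most $4m$ coefficients of $g$ in $\MM$ have modulus greater than $C/\Lambda_m$. Since also $t\lesssim1$, it follows that
\begin{equation}\label{Weak}
t\Lambda_N\lesssim1,\qquad\text{where }N=\max\{1,|F\cap\MM|\}.
\end{equation}
Let $m\ge N$ be the least integer with $t\Lambda_m\ge1$. Then $t\Lambda_m\approx1$. Apply Step 3 with this $m$, and put $c=S_{F\cap\MM}g-b'$. The vector $c$ agrees with $s'$ on $F\cap\MM$ and with $-b'=s'-g$ on $\MM\setminus F$. Hence $\|c\|_\infty\lesssim t$, and
\[
\|c\|_1\le(|F\cap\MM|+|H|)\|c\|_\infty+\|S_{\MM\setminus H}b'\|_1\lesssim tm.
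\]
By \eqref{UpperT}, $\|Tc\|\lesssim1$.

Write $b=S_Af$ as in \eqref{B2}, and put $G=\{j\in\MM:|x_j^*(f)|>t\}$. One of the sets $A$ and $G$ contains the other. If $G\subseteq A$, then $\|b-S_Gf\|\lesssim t\Lambda_m\lesssim1$. If $A\subseteq G$, the coefficients of $f$ on $G\setminus A$ have modulus comparable to $t$, and $\|b-S_Gf\|\lesssim1$ by \eqref{Q3}. Now
\[
S_F[\ZB]f=TS_Fg=S_{G\cup(F\setminus\MM)}f+(b-S_Gf)+(Tb'-b)+Tc.
\]
The set $G\cup(F\setminus\MM)$ is a greedy set of $\pi f$ for $\BB$. So all four terms are bounded, and $\ZB$ is quasi-greedy.

\emph{Step 5: democracy and conditionality.} By \eqref{UpperT} and \eqref{Weak}, $\|T\Ind_A\|\approx\Lambda_{|A|}\approx\|\Ind_A\|$ for $A\subseteq\MM$. Any finite set splits into $A\cap\MM$ and $A\setminus\MM$. Applying \eqref{Q1} to both bases, we get $\|T\Ind_A\|\approx\|\Ind_A\|$ for all finite $A$.

The vectors $u_1,\dots,u_l$ are disjointly supported with respect to $\ZB$, and their supports $A_{i,n_i}$ have at most $2^{n_l+1}$ elements in total. Since $\Lambda_{2^{n_l+1}}<2^{l+2}$,
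\[
k_m[\ZB]\ge L_l[(u_i)]\qquad\text{whenever }\Lambda_m\ge2^{l+2}.
\]
In case (II), $L_l[(u_i)]\gtrsim\delta(l)$ by hypothesis. In case (I) the same estimate follows from \eqref{Ud}, because $[1,l]$ contains an initial segment of some stage of length at least $l/4$. This completes the proof.
\end{proof}

\section{Banach spaces with, and without, highly conditional quasi-greedy bases}\label{Main}

\noindent We shall use the following form of the Maurey--Pisier theorem. If $\XX$ has trivial cotype, then $\ell_\infty^n\lesssim_c\XX$. If $\XX^*$ has trivial cotype, then the spaces $\ell_1^n$ are uniformly quotients of $\XX$, and so $\ell_1^n\lesssim_c\XX$.

\begin{theorem}\label{MainOne}
Let $\SSS\ne c_0$ be a subsymmetric sequence space with fundamental function $(\Lambda_m)$. Suppose that $\SSS$ is isomorphic to a complemented subspace of a space $\XX$ with a basis $\BB$, or that it is a complemented spreading model of $\BB$. Then each of the following holds for some almost greedy basis $\ZB$ of $\XX$ with fundamental function equivalent to $(\Lambda_m)$.
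\begin{enumerate}
\item[(a)] $L_m[\ZB]\gtrsim\delta(\log(1+\Lambda_m))$, provided that $L_m[\BB]\gtrsim\delta(m)$.
\item[(b)] $L_m[\ZB]\gtrsim(\log(1+\Lambda_m))^a$, for any prescribed $0<a<1$.
\item[(c)] $L_m[\ZB]\approx k_m[\ZB]\approx\log(1+\Lambda_m)$, provided that $\XX$ or $\XX^*$ has trivial cotype.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\SSS$ is complemented, then $\XX\approx\SSS\oplus\XX$ because $\SSS\approx\SSS\oplus\SSS$. Alternating the unit vectors of $\SSS$ with $\BB$ gives a basis that has $\SSS$ as a complemented spreading model, and it preserves the estimate $L_m\gtrsim\delta(m)$. So only the second hypothesis needs to be considered.

Part (a) is Theorem~\ref{First}. By Tzafriri's theorem \cite{Tz}, every space with an unconditional basis contains uniformly complemented copies of $\ell_p^n$ for some $p\in\{1,2,\infty\}$. Applying this and Lemma~\ref{Local} to $\SSS$ gives $\ell_p^n\lesssim_c\XX$. In (c) we can take $p\in\{1,\infty\}$. Proposition~\ref{Schauder} now provides a basis with $L_m\gtrsim m^a$, or with $L_m\gtrsim m$ in (c), which still has $\SSS$ as a complemented spreading model. Apply (a) and Lemma~\ref{Upper}.
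\end{proof}

If $\SSS$ has finite cotype, then $\log(1+\Lambda_m)\approx\log m$, so (a) contains Theorem~\ref{Old}. Taking $\delta(t)=t$ and using Lemma~\ref{Upper}, we see that $\log(1+\Lambda_m)$ cannot be replaced in (a) by a sequence of larger order, whatever the space $\SSS$.

\begin{example}\
\begin{itemize}
\item[(i)] Schlumprecht's space \cite{Sch} is subsymmetric, with $\Lambda_m=m/\log_2(m+1)$. This sequence fails the URP, so the space contains uniformly complemented copies of $\ell_1^n$ by Lemma~\ref{Flat}. Any space with a basis that contains it complementably has an almost greedy basis with $L_m\approx\log m$.
\item[(ii)] Let $\XX$ have a basis, and a complemented subspace with an unconditional basis $(u_j)$ that generates a spreading model $\SSS\ne c_0$. Then (b) and (c) hold. This is clear if $(u_j)$ has a subsequence equivalent to the basis of $\ell_1$. Otherwise $(u_j)$ is weakly null, and after passing to a subsequence and perturbing we may assume that it is a complemented block basic sequence. Every block basic sequence is a subsequence of a basis \cite{Zip}, so $\XX/[u_j]$ has a basis. Thus $\XX\approx[u_j]\oplus\XX/[u_j]$ has a basis with $\SSS$ as a complemented spreading model.
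\end{itemize}
\end{example}

\begin{corollary}\label{CorA}
Every Banach space $\XX$ of finite cotype with an unconditional basis has an almost greedy basis. It has one with $k_m\approx\log m$ if and only if it is not superreflexive.
\end{corollary}

\begin{proof}
A subsequence of the basis generates a spreading model, which is complemented by unconditionality. It has finite cotype, so $\log(1+\Lambda_m)\approx\log m$. If a Banach lattice and its dual both have finite cotype, then the lattice is superreflexive \cite[Section 1.f]{LT2}. Theorem~\ref{MainOne} therefore gives both existence assertions. The converse is the estimate from \cite{AAGHR} quoted in the Introduction.
\end{proof}

The next theorem makes no assumption on complemented subspaces.

\begin{theorem}\label{MainTwo}
Let $\BB$ be a quasi-greedy basis of $\XX$ whose lower democracy function $(\psi_m)$ is unbounded.
\begin{enumerate}
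\item[(a)] If $\YY$ has a basis with $L_m\gtrsim\delta(m)$, then $\XX\oplus\YY$ has a quasi-greedy basis with $k_m\gtrsim\delta(\log(1+\psi_m))$.
\item[(b)] For each $0<a<1$, $\XX$ has a quasi-greedy basis with $k_m\gtrsim(\log(1+\psi_m))^a$.
\item[(c)] If $\BB$ is almost greedy with fundamental function $(\varphi_m)$, the bases in \textup{(a)} and \textup{(b)} can be chosen almost greedy with fundamental function equivalent to $(\varphi_m)$. If, in addition, $\XX$ or $\XX^*$ has trivial cotype, then $\XX$ has such a basis with $k_m\approx\log(1+\varphi_m)$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\ell_1$ is a complemented spreading model of $\BB$, then $\varphi_m\approx m$. In that case everything follows from Theorem~\ref{MainOne}, applied in (a) to the basis obtained by alternating the two given bases.

Otherwise Lemma~\ref{Subseq} gives a $\Lambda$-bidemocratic set, and $\psi_m\lesssim\Lambda_m\lesssim\varphi_m$. By Lemma~\ref{Flat} this set carries flat copies of $\ell_p^d$ for some $p\in\{1,2,\infty\}$. Theorem~\ref{Second} proves all but the last assertion.

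For that assertion, by Lemma~\ref{Upper}, we need only show that $p\in\{1,\infty\}$ is possible. If $\Lambda$ fails the URP, use Lemma~\ref{Flat}(b). If $\Lambda$ has the URP, then \eqref{Q2} and democracy give
\[
\sum_{j\in A}|x_j^*(f)|\lesssim\|f\|\sum_{k\le|A|}\frac1{\Lambda_k}\lesssim\frac{|A|}{\Lambda_{|A|}}\|f\|
\]
for all finite $A\subseteq\NN$. Thus $\NN$ is $\Lambda$-bidemocratic, and Lemma~\ref{Flat}(d) applies.
\end{proof}

An almost greedy basis with bounded fundamental function is equivalent to the unit vector basis of $c_0$. So every space with an almost greedy basis has a conditional one, unless it is isomorphic to $c_0$.

\begin{corollary}\label{CorB}
Let $\XX$ be a Banach space of finite cotype with a quasi-greedy basis. For each $0<a<1$, $\XX$ has a quasi-greedy basis with $k_m\gtrsim(\log m)^a$.
\end{corollary}

\begin{proof}
Cotype $q$ and \eqref{Q1} give $\psi_m\gtrsim m^{1/q}$. Apply Theorem~\ref{MainTwo}(b).
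\end{proof}

To show that finite cotype cannot be dropped from the two corollaries, we quantify the uniqueness theorem for $c_0$ from \cite{DKK}. The argument follows the proof by Lindenstrauss and Pe{\l}czy\'nski \cite{LP} that $c_0$ has a unique unconditional basis.

\begin{proposition}\label{Factor}
Let $\BB$ be a quasi-greedy basis of $\XX$. Suppose that the inclusion of every subspace $E\subseteq\XX$ of dimension at most $m$ factors as $RJ$, where $J\colon E\to\ell_\infty^N$ and $R\colon\ell_\infty^N\to\XX$ for some $N$, with $\|J\|\le1$ and $\|R\|\le\gamma_m$. Then $k_m\lesssim\log(1+\gamma_m)$.
\end{proposition}

\begin{proof}
Let $|A|\le m$ and $E=[x_j:j\in A]$. Put $\alpha_j=Jx_j\in\ell_\infty^N$ and $\beta_j=x_j^*R\in\ell_1^N$. Then $\sum_t\alpha_j(t)\beta_j(t)=1$, and so $\|\beta_j\|_1\gtrsim1$. The operators $J(\sum_{j\in A}\pm x_j^*\otimes x_j)R$ on $\ell_\infty^N$ have norm at most $2k_m\gamma_m$. Averaging the $\ell_1$-norm of their $s$-th row over the signs, and using Khintchine's inequality, we get
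\[
\sum_t\Big(\sum_{j\in A}|\alpha_j(s)\beta_j(t)|^2\Big)^{1/2}\lesssim k_m\gamma_m.
\]
By Minkowski's inequality, $(\sum_j|\alpha_j(s)|^2)^{1/2}\lesssim k_m\gamma_m$ for every $s$. The Cauchy--Schwarz inequality now gives
\[
\sum_{j\in A}|\alpha_j(s)|\le\sum_t\sum_{j\in A}|\alpha_j(s)\beta_j(t)|\,|\alpha_j(t)|\lesssim k_m^2\gamma_m^2.
\]
Hence $\varphi_m\lesssim k_m^2\gamma_m^3$. By Lemma~\ref{Upper}, $k_m\lesssim1+\log k_m+\log\gamma_m$, and the result follows.
\end{proof}

Tsirelson's original space $\Ts^*$ is reflexive and has a normalized $1$-unconditional basis $(t_j)$. There is a constant $C_0$ such that
\begin{equation}\label{Tsi}
\Big\|\sum_{l=1}^Nf_l\Big\|\le C_0\max_l\|f_l\|
\end{equation}
for any $N$ disjointly supported vectors in $[t_j:j\ge N]$. This follows by duality from the theorem of Casazza and Odell that the norm of $\Ts$ is equivalent to Johnson's modified norm; see \cite{J} and \cite[Chapter V]{CS}.

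\begin{theorem}\label{Negative}
Let $(\omega_m)$ be a non-decreasing unbounded sequence in $[1,\infty)$. There is a reflexive, non-superreflexive Banach space with an unconditional basis all of whose quasi-greedy bases satisfy $k_m\lesssim\omega_m$. In $\Ts^*$, the conditionality constants of every quasi-greedy basis grow more slowly than any iterate of the logarithm.
\end{theorem}

\begin{proof}
Let $\MM\subseteq\NN$ be infinite and let $\XX=[t_j:j\in\MM]$. This space is reflexive. By \eqref{Tsi} it contains the spaces $\ell_\infty^n$ uniformly, so it is not superreflexive. Also by \eqref{Tsi}, a sum of at most $N$ disjointly supported unit vectors of $\XX$ has norm at most
\[
\kappa_N=C_0+\Big\|\sum_{j\in\MM,\ j<N}t_j\Big\|.
\]

We use a standard approximation by disjoint vectors (cf.\ \cite{J}). Let $(f_i,f_i^*)$ be an Auerbach system of a subspace $E$ of dimension at most $m$, and put $h=\sum|f_i|$. Partition the support of $h$ into at most $N(m)=(4m)^{4m}$ sets on each of which every ratio $f_i/h$ varies by at most $m^{-2}$. The restrictions of $h$ to these sets span a space containing vectors $f_i'$ with $\|f_i-f_i'\|\le1/m$. The operator $\sum f_i^*\otimes(f_i-f_i')$ factors through $\ell_\infty^m$ with constant $1$. The operator $\sum f_i^*\otimes f_i'$ has norm at most $2$, so it factors through $\ell_\infty^{N(m)}$ with constant $2\kappa_{N(m)}$. Their sum is the inclusion of $E$. By Proposition~\ref{Factor}, every quasi-greedy basis of $\XX$ satisfies
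\[
k_m\lesssim\log(1+\kappa_{N(m)}).
\]

Choose $\MM=\{j_1<j_2<\cdots\}$ with $j_n\ge N(m)$ whenever $\omega_m<n$. Then $\kappa_{N(m)}\le C_0+\omega_m$, which proves the first assertion. For $\MM=\NN$, two applications of \eqref{Tsi} give $\|\sum_{n\le j<n2^n}t_j\|\le C_0^2$. Hence $\kappa_N$ grows more slowly than any iterate of the logarithm, and so does $\kappa_{N(m)}$.
\end{proof}

\begin{remark}\label{Open}
A recent preprint \cite{OA} asserts that a real Banach space with the approximation property is $K$-convex if both it and its dual have finite cotype. We have not used that result. Granting it, the cotype hypothesis in part (c) of Theorems~\ref{MainOne} and~\ref{MainTwo} says, for real spaces, just that $\XX$ has trivial type. The conclusion of (c) fails for superreflexive spaces by \cite{AAGHR}. We do not know whether it holds for all non-superreflexive spaces of nontrivial type. Nor do we know the answer to Question A for a general space of finite cotype and trivial type whose given quasi-greedy basis is neither unconditional nor democratic.
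\end{remark}

\end{document}
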